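\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rl}[1]{\textnormal{\texttt{#1}}}
\newcommand{\PS}{\mathsf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HW}{\mathcal{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ha}{\hat\alpha}

\title{Regular Constraint Propagation Is Incomplete\\ Even with an Oracle for Word Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String solvers commonly handle word equations and regular constraints by separate rules that exchange information. Hague, Je\.z, Lin, Markgraf and R\"ummer asked whether regular constraint propagation (RCP) can refute every unsatisfiable constraint of this kind, and showed that it cannot, even with Nielsen's transformation and the Cut rule. We prove that the obstacle is the separation itself. RCP remains incomplete when it is given, all at once, an oracle for word equations with arbitrary arithmetic on lengths and letter counts, every sound rule for splitting equations, unfolding of regular expressions, and an oracle for equations with regular constraints in any fixed number of variables. Without unfolding, RCP remains incomplete even if the oracle for equations knows every true statement about words and may introduce arbitrary new strings. We also locate the boundary. Unfolding and new strings together give completeness, provided that a separator letter is available, and for star-free constraints new strings are not needed. The lower bounds come from a nonstandard model in which all equations are interpreted correctly, but finite automata miscount the blocks of a coding of an irrational rotation.
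\end{abstract}

\section{Introduction}

Word equations with regular constraints are the common core of the logics supported by string solvers. Their satisfiability is decidable, by Schulz's extension~\cite{schulz} of Makanin's algorithm~\cite{makanin}, and is PSPACE-complete~\cite{dgh,djp}. These algorithms carry the regular constraints through every step of an induction on the whole system of equations. Practical solvers are mostly built in a different way. One group of rules splits equations and reasons about lengths. Another group propagates regular languages through the equations, or unfolds regular expressions into further equations~\cite{liang,popl22,noodler}.

Hague et al.~\cite{rcp} studied the second group under the name \emph{regular constraint propagation} (RCP). They proved it complete for a fragment containing the straight-line and chain-free constraints, and asked whether it could be complete in general, which would give a simple alternative to Makanin's algorithm. They showed that one particular constraint cannot be refuted by RCP, Nielsen's transformation and the Cut rule. They also observed that reasoning about lengths disposes of that constraint. This leaves the main question open: is there \emph{some} way of reasoning about equations that makes RCP complete?

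We answer this question for all ways of reasoning about equations at once. In particular, RCP does not become complete when it may call Makanin's algorithm as a subroutine.

\paragraph{Contributions.}
We define a proof system with two reasoners. The regular reasoner may use every valid implication between regular constraints and letter counts, and may propagate along equations. The equational reasoner may use every valid implication that mentions no regular constraint, whether or not its validity is decidable.

Our \textbf{first contribution} is that this system is incomplete if the fresh variables of the equational reasoner stand for factors of strings already present, as they do in all the usual splitting rules. This holds even with unfolding of regular expressions, and even with an oracle for equations \emph{together with} regular constraints in $k$ variables (Theorem~\ref{thm:main}). The hard constraint has size $O(k)$ and is over two letters.

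Our \textbf{second contribution} is that without unfolding, and without the $k$-variable oracle, the system is incomplete even if fresh variables may stand for arbitrary strings (Theorem~\ref{thm:inv}).

Our \textbf{third contribution} is a pair of completeness results which show that these lower bounds are tight. Unfolding and arbitrary fresh strings together are complete (Theorem~\ref{thm:complete}). For star-free constraints, unfolding alone suffices (Theorem~\ref{thm:starfree}). Table~\ref{tab} summarizes the general case.

\begin{table}[h]
\centering
\caption{Completeness of RCP combined with an oracle for equations.}\label{tab}
\begin{tabular}{lcc}
\toprule
Fresh variables stand for & Without unfolding & With unfolding\\
\midrule
factors of existing strings & incomplete & incomplete (Thm.~\ref{thm:main})\\
arbitrary strings & incomplete (Thm.~\ref{thm:inv}) & complete (Thm.~\ref{thm:complete})\\
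\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:ex} presents the hard constraints and Section~\ref{sec:sys} the proof system. Completeness is treated in Section~\ref{sec:compl} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:rel} discusses related work and Section~\ref{sec:conc} concludes. The two longest proofs are in the appendix.

\section{Motivating Examples}\label{sec:ex}

\subsection{An Obstacle That the Oracle Removes}

The constraint of~\cite{rcp} is
\[
xyxy=yxyx\ \land\ x\in a^+\ \land\ y\in a^*ba^*.
\]
The equation implies $xy=yx$, a fact about equations alone that Nielsen's transformation fails to find. Both languages are star-free, so by Theorem~\ref{thm:starfree} our system refutes this constraint. A lasting obstacle has to involve modular counting.

\subsection{Editing a Word into One of Its Rotations}

Let $Z=a^+(ba^+)^*$ and $D=bbZ$. Every word of $D^*$ has a unique factorization into words of $D$, because these start exactly at the occurrences of $bb$. Let $z$ and $r$ be variables, and write $P$ and $Q$ for the terms $bbz$ and $bbrz$. Put $(C_i,C_i')=(P,Q)$ for odd $i$ and $(C_i,C_i')=(Q,P)$ for even $i$.

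\begin{definition}
For even $m\ge2$, the constraint $G_m$ consists of the equations
\[
st=u_1C_1v_1,\qquad
u_iC_i'v_i=u_{i+1}C_{i+1}v_{i+1}\quad(1\le i<m),\qquad
u_mC_m'v_m=ts
\]
and the regular constraints $z\in Z$, $r\in a^+$, $s,t\in(DD)^*$, $v_i\in D^*$, together with $u_i\in(DD)^*$ for odd $i$ and $u_i\in D(DD)^*$ for even $i$.
\end{definition}

The equations say that $m$ replacements, alternately of $P$ by $Q$ and of $Q$ by $P$, turn $st$ into $ts$.

\begin{lemma}\label{lem:unsat}
$G_m$ is unsatisfiable.
\end{lemma}

\begin{proof}
In a solution, $P$ and $Q$ are distinct words of $D$. Number the $D$-factors of a word from $0$, and count those that equal $Q$ and have an even number. Replacement $i$ increases this count by one if $i$ is odd, and preserves it if $i$ is even. But $st$ and $ts$ have the same count, since $s,t\in(DD)^*$.
\end{proof}

Without the parity conditions there are many solutions. For $m=2$ one of them is
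\[
s=PQP,\quad t=PQ,\quad u_1=PQP,\quad v_1=Q,\quad u_2=PQPQ,\quad v_2=\varepsilon.
\]
Here $st$ codes the orbit of $0$ under rotation of a circle by $2/5$, and $ts$ codes the orbit of the neighbouring point $1/5$. Our lower bounds let the denominator of the rotation become infinite. The equational reasoner then sees a true solution of the equations. The regular reasoner sees words so long that it can be consistently misinformed about their parities.

\section{The Proof System}\label{sec:sys}

\subsection{String Constraints}

Fix a finite alphabet $\Sigma$ containing $a$ and $b$. A \emph{term} is a word over letters and variables. There are three kinds of \emph{atoms}:
\begin{itemize}
\item \emph{equations} $s=t$ between terms;
\item \emph{regular constraints} $t\in L$, where $L\subseteq\Sigma^*$ is regular;
\item \emph{relational constraints} $R(t_1,\dots,t_n)$, where $R\subseteq(\Sigma^*)^n$ is an arbitrary relation.
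\end{itemize}
A relational constraint is a \emph{counting constraint} if $R$ depends only on the Parikh vectors (the letter counts) of its arguments. Every arithmetic condition on lengths, linear or not, is a counting constraint. Disequations are relational constraints.

Inputs consist of equations and regular constraints only. Relational constraints express what the equational reasoner knows. In particular, for a regular language $L$ we write $\widehat L(t)$ for the relational constraint given by $L$. The atoms $t\in L$ and $\widehat L(t)$ have the same meaning, but they belong to different reasoners, and passing from one to the other requires a proof.

\subsection{The Rules}

A \emph{sequent} is a finite set of atoms, read as a conjunction. A \emph{rule} is an implication
\[
\Phi\ \Longrightarrow\ \exists\bar y\,(\Psi_1\lor\dots\lor\Psi_n)
\]
that is valid in $\Sigma^*$, where $\Phi$ and the $\Psi_i$ are sequents. To apply it, substitute terms for its free variables and take $\bar y$ fresh. A sequent $\Gamma\supseteq\Phi$ then has the children $\Gamma\cup\Psi_1,\dots,\Gamma\cup\Psi_n$. If $n=0$, the branch is closed. Atoms may be dropped and variables renamed. A \emph{refutation} is a finite tree with all branches closed. We consider the following classes of rules.

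\begin{description}
\item[\rl{Prop}.] The rules $x=y\land x\in L\Rightarrow y\in L$ and $x=y\land y\in L\Rightarrow x\in L$.
\item[\rl{Mix}$_k$.] All rules without fresh variables in which the $\Psi_i$ consist of regular and counting constraints, and $\Phi$ consists of regular constraints, counting constraints and equations. The equations may contain at most $k$ distinct variables in total, counted before substitution.
\item[\rl{Eq}.] All rules without regular constraints in which the values of $\bar y$ can always be chosen among the factors of the value of a fixed term in the free variables.
\item[\rl{Invent}.] All rules without regular constraints.
\item[\rl{Unfold}.] The rules $x\in L_1L_2\Rightarrow\exists y_1y_2\,(x=y_1y_2\land y_1\in L_1\land y_2\in L_2)$.
\end{description}

\begin{definition}
$\PS_k$ is the proof system with the rules \rl{Prop}, \rl{Mix}$_k$ and \rl{Eq}.
\end{definition}

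Already $\PS_0$ contains the system of~\cite{rcp} for concatenation. The rules \rl{Close}, \rl{Intersect} and \rl{Cut} are in \rl{Mix}$_0$. Forward and backward propagation each consist of a \rl{Mix}$_0$ step and a \rl{Prop} step. Nielsen's transformation consists of \rl{Eq} steps followed by propagation. The class \rl{Mix}$_0$ also contains the length abstraction and the Parikh abstraction of regular languages.

The class \rl{Eq} is much larger than what is needed for this. It closes in one step every unsatisfiable system of equations and length constraints, of any size. It also contains Levi's lemma, splitting at a given length or at the first mismatch, and the periodicity lemmas of Lyndon--Sch\"utzenberger and Fine--Wilf. Finally, \rl{Mix}$_k$ subsumes every procedure, inductive or not, that refutes equations in $k$ variables together with regular and length constraints.

\section{Completeness}\label{sec:compl}

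A language is \emph{commutative} if membership depends only on the Parikh vector. Let $\cC$ be the closure of the commutative regular languages under union, complement and concatenation. It contains all star-free languages. For languages in $\cC$, the two reasoners can share what they know.

\begin{lemma}\label{lem:share}
For $L\in\cC$ and every term $t$, both $\{t\in L,\neg\widehat L(t)\}$ and $\{t\notin L,\widehat L(t)\}$ have refutations in $\PS_0+\rl{Unfold}$.
\end{lemma}

\begin{proof}
We use induction on the construction of $L$. If $L$ is commutative, then $\widehat L$ is a counting constraint and \rl{Mix}$_0$ closes both sequents. Complementation exchanges the two sequents. For a union, split the positive atom into two cases and the negative atom into two atoms, using \rl{Mix}$_0$ and \rl{Eq}.

Let $L=L_1L_2$. In the first sequent, \rl{Unfold} gives $t=y_1y_2$ with $y_i\in L_i$, and \rl{Eq} gives $\neg\widehat{L_1}(y_1)$ or $\neg\widehat{L_2}(y_2)$. In the second, \rl{Eq} gives $t=y_1y_2$ with $\widehat{L_i}(y_i)$, and \rl{Prop} and \rl{Mix}$_0$ give $y_1\notin L_1$ or $y_2\notin L_2$. The induction hypothesis closes every branch.
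\end{proof}

\begin{theorem}\label{thm:starfree}
Every unsatisfiable input whose languages lie in $\cC$ has a refutation in $\PS_0+\rl{Unfold}$.
\end{theorem}

\begin{proof}
For every atom $t\in L$, branch on $\widehat L(t)$ by \rl{Eq}, and close the negative branch by Lemma~\ref{lem:share}. In the remaining branch the equations and relational constraints are unsatisfiable, so \rl{Eq} closes it.
\end{proof}

For arbitrary regular languages the reasoners can still share what they know, if the equational reasoner may write down a list that the regular reasoner then searches.

\begin{theorem}\label{thm:complete}
Let $\Sigma=\Sigma_0\uplus\{\#\}$ with $a\in\Sigma_0$. Every unsatisfiable input that constrains all its variables to $\Sigma_0^*$ has a refutation in $\PS_0+\rl{Invent}+\rl{Unfold}$.
\end{theorem}

\begin{proof}
By naming terms we may assume that the regular constraints are on variables, and that their languages are contained in $\Sigma_0^*$. Take a deterministic automaton over $\Sigma_0$ with states $1,\dots,n$, initial state $1$ and transition function $\delta$, such that each of these languages is a union of sets $K_j=\{w:\delta(1,w)=j\}$.

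It suffices to derive, for each variable $x$ and in every open branch, both $x\in K_j$ and $\widehat{K_j}(x)$ for some $j$. Indeed, if some $x\in K_j$ contradicts the input, then \rl{Mix}$_0$ closes the branch. Otherwise the equations and the atoms $\widehat{K_j}(x)$ imply the input, and \rl{Eq} closes it.

An \emph{item} is a word of $\Sigma_0^+\#^+$. It is \emph{good} if it lies in $aK_j\#^j$ for some $j$, and \emph{bad} otherwise. For $w\in\Sigma_0^*$ with prefixes $\varepsilon=w_0,w_1,\dots,w_{|w|}=w$, put
\[
\mathrm{list}(w)=\#\cdot\prod_{i=0}^{|w|}\bigl(a\,w_i\,\#^{\delta(1,w_i)}\bigr)\cdot a .
\]
Lemma~\ref{lem:share} gives $\widehat{\Sigma_0^*}(x)$. By \rl{Invent} we branch over $j$ and obtain $\widehat{K_j}(x)$, the relational constraint ``$y=\mathrm{list}(x)$'', and equations
\[
y=\#a\#a\,y',\qquad y=y''\,\#\,a\,x\,\#^j\,a .
\]
Now branch on $x\in K_j$. We have to close the negative branch.

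There, propagation places $y$ in a regular language all of whose words have the form $\#\cdot(\text{items})\cdot a$, with the first item good and the last item bad. In every such word some good item is directly followed by a bad one. So \rl{Mix}$_0$, \rl{Unfold} and Lemma~\ref{lem:share} yield, for some $i$,
\[
y=y_1\,\#\,a\,w\,\#^i\,o\,y_2,\qquad w\in K_i,\qquad o\in\{\text{bad items}\},\qquad y_2\in\Sigma_0\Sigma^*.
\]
The languages $\Sigma_0^*$, $\Sigma_0^+\#^+$ and $\Sigma_0\Sigma^*$ are star-free, so Lemma~\ref{lem:share} passes the membership of $w$, $o$ and $y_2$ in them to the equational reasoner. It concludes that $aw\#^i$ and $o$ are consecutive items of $\mathrm{list}(x)$. Hence \rl{Eq} gives $o=awc\#^{\delta(i,c)}$ for some $c\in\Sigma_0$. Since $w\in K_i$, propagation shows that $o$ is good, and the branch closes.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our main results show that neither of the two extensions in Theorem~\ref{thm:complete} can be left out.

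\begin{theorem}\label{thm:main}
For every $k$ and every even $m>k$, the unsatisfiable constraint $G_m$ has no refutation in $\PS_k+\rl{Unfold}$.
\end{theorem}

\begin{theorem}\label{thm:inv}
For every even $m\ge2$, the constraint $G_m$ has no refutation in $\PS_0+\rl{Invent}$.
\end{theorem}

\begin{corollary}
RCP with Cut, Nielsen's transformation, unfolding, length and Parikh abstraction, and an oracle for word equations with length constraints cannot refute $G_2$.
\end{corollary}

For both theorems we fix a supposed refutation $\Pi$ of $G_m$. We build a structure in which $G_m$ is satisfiable and every rule used in $\Pi$ is valid. Satisfiability in this structure passes from each sequent of $\Pi$ to one of its children, and so reaches a sequent that a rule closes. This is a contradiction.

\subsection{Two Blocks That Automata Cannot Tell Apart}

Let $h:\Sigma^*\to M$ be a morphism to a finite monoid that recognizes all regular languages in $G_m$ and in the rules used in $\Pi$. Choose an even $e\ge2$ such that the $e$th power of every element of $M$ is idempotent. For $i\ge2$ and $j\ge0$ put
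\[
Y(i,j)=bb\,a^{(j+1)e}\,(ba^e)^{ie-2}\in D .
\]
All these words have the same image $g$ under $h$. The word $Y(i,j)$ has $ie$ letters $b$ and $e(ie+j-1)$ letters $a$. For $j\in\ZZ/e$ we write $g^{\omega+j}$ for the common value of the powers $g^n$ with $n\ge e$ and $n\equiv j$.

From now on, a \emph{block} is one of the two words
\[
p=Y(2e,0),\qquad q=Y(2e,1).
\]
They are the values of $P$ and $Q$ for $z=a^e(ba^e)^{2e^2-2}$ and $r=a^e$. A block contains $bb$ only as a prefix and ends in $a$, and neither block is a prefix of the other. Therefore \emph{two occurrences of blocks in a word are equal or disjoint}.

For a block $x=Y(2e,j)$ and $1\le n\le e$, let
\[
x^{[n]}=Y(2,0)^{n-1}\;Y(2e-2n+2,\ j+n-1).
\]
Then $x^{[1]}=x$, the word $x^{[n]}$ has the same Parikh vector as $x$, and $h(x^{[n]})=g^n$.

\subsection{A Nonstandard Model}

Choose real numbers $\alpha$ and $0<\beta_1<\dots<\beta_m<1$ such that $1,\alpha,\beta_1,\dots,\beta_m$ are linearly independent over $\mathbb{Q}$. Identify the circle $\TT=\mathbb{R}/\ZZ$ with $[0,1)$. An \emph{orbit} is a coset of $\ZZ\alpha$ in $\TT$. The points $0,\beta_1,\dots,\beta_m$ lie in distinct orbits. Let $\kappa(\xi)=p$ if the number of $i$ with $\beta_i\le\xi$ is even, and $\kappa(\xi)=q$ otherwise. Since $m$ is even, the discontinuities of $\kappa$ on $\TT$ are exactly the $\beta_i$.

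\begin{lemma}\label{lem:sep}
For distinct $\xi,\eta\in\TT$ there is $n\ge0$ such that $\kappa$ is continuous at $\xi+n\alpha$ and at $\eta+n\alpha$, and takes different values there.
\end{lemma}

\begin{proof}
Translation by $\eta-\xi$ does not permute the $\beta_i$, since otherwise some $\beta_i-\beta_j$ with $i\ne j$ would be rational. So $\kappa$ and its translate are constant and different on some open arc. The points $\xi+n\alpha$ are dense.
\end{proof}

By choosing a representative of each orbit, fix a function $\nu:\TT\to\ZZ/e$ with
\begin{equation}\label{eq:nu}
\nu(\xi+\alpha)=\nu(\xi)+1,\qquad \nu(0)=0,\qquad
\nu(\beta_i)=\begin{cases}0&i\text{ odd},\\1&i\text{ even}.\end{cases}
\end{equation}
This function will supply the false block counts.

We now pass to an ultrapower and use the usual language of nonstandard analysis~\cite{goldblatt}. Let $\HW$ be the ultrapower of $\Sigma^*$. Its elements, the \emph{hyperwords}, have finite or infinite hyperinteger length, and by transfer they obey every rule. We use the same names for functions and relations and for their extensions. Fix coprime positive hyperintegers $A$ and $N$ such that $\ha=A/N$ is infinitely close to $\alpha$ in $\TT$. Then $N$ is infinite.

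For a hyperreal $\xi$, taken modulo $1$, and an \emph{infinite} hyperinteger $n$, the \emph{orbit word} $O(\xi,n)$ is
\[
\kappa(\xi)\,\kappa(\xi+\ha)\cdots\kappa(\xi+(n-1)\ha).
\]
Its block boundaries are numbered $0,\dots,n$. The \emph{point} of boundary $j$ is the standard part of $\xi+j\ha$ in $\TT$. Points of consecutive boundaries differ by $\alpha$. If $O(\xi,n)=O(\eta,n)$, then $\xi$ and $\eta$ are infinitely close by Lemma~\ref{lem:sep}. Hence \emph{the points are determined by the hyperword}.

Let $\cN\subseteq\HW$ be the set of finite products of letters and orbit words. It is closed under concatenation and under taking factors. A \emph{decomposition} of $w\in\cN$ is such a product, and its letters and orbit words are its \emph{pieces}. Define $f(w)\in M$ as the product of the values of the pieces. A letter $c$ has the value $h(c)$. An orbit word whose first and last boundaries have the points $\xi$ and $\eta$ has the value
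\[
g^{\omega+\nu(\eta)-\nu(\xi)} .
\]

Given two decompositions of one hyperword, an \emph{overlap} is a nonempty intersection of a piece of the first with a piece of the second. There are finitely many overlaps. An infinite overlap lies in two orbit words. It consists of whole blocks of both, so it is itself an orbit word, and both decompositions give its boundaries the same points.

\begin{lemma}
The map $f:\cN\to M$ is a well-defined morphism that agrees with $h$ on $\Sigma^*$.
\end{lemma}

\begin{proof}
The value of a decomposition does not change if an orbit word is split into two orbit words. By~\eqref{eq:nu}, it also does not change if the first or last block of an orbit word is split off and written as letters. By finitely many such steps, any two decompositions can be refined to the one made of their infinite overlaps and the finitely many remaining letters. The other claims are immediate.
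\end{proof}

In the structure $(\cN,f)$, equations and relational constraints have their true meaning in $\HW$. A regular constraint $t\in L$ holds if $f(t)\in h(L)$.

\begin{lemma}\label{lem:sat}
$G_m$ is satisfiable in $(\cN,f)$.
\end{lemma}

\begin{proof}
Take $z$ and $r$ as above, so that $P=p$ and $Q=q$. Let $0<n<N$ satisfy $nA\equiv1\pmod N$. Both $n\ha$ and $(N-n)\ha$ are infinitely close to $0$ in $\TT$. As $\alpha$ is irrational, $n$ and $N-n$ are infinite. Put
\[
s=O(0,n),\qquad t=O(1/N,\,N-n).
\]
Then $st=O(0,N)$ and $ts=O(1/N,N)$. The first and last boundaries of $s$ and $t$ all have the point $0$. So $f(s)=f(t)=g^{\omega}=h(p^e)$, which lies in $h((DD)^*)$.

As $j$ runs from $0$ to $N-1$, the value $j\ha$ runs once through the multiples of $1/N$ in $[0,1)$. The $j$th blocks of $st$ and $ts$ differ exactly if $j\ha<\beta_i\le j\ha+1/N$ for some $i$. For each $i$ this happens for exactly one index $j_i$. These indices are distinct, and block $j_i$ is $C_i$ in $st$ and $C_i'$ in $ts$.

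Replace the blocks $j_1,\dots,j_m$ of $st$ in this order. Let $u_i$ and $v_i$ be the parts before and after block $j_i$ at the time when it is replaced. Then all equations of $G_m$ hold, and $f(v_i)$ is a power of $g$. The index $j_i$ is infinite, because $\beta_i$ is not in the orbit of $0$. The word $u_i$ arises from $O(0,j_i)$ by exchanging finitely many blocks, and $h(p)=h(q)$. Therefore $f(u_i)=g^{\omega+\nu(\beta_i)}$. By~\eqref{eq:nu} this lies in $h((DD)^*)$ for odd $i$ and in $h(D(DD)^*)$ for even $i$.
\end{proof}

\subsection{Validity of the Rules}

\begin{lemma}\label{lem:unfold}
The \rl{Unfold} rules used in $\Pi$ are valid in $(\cN,f)$.
\end{lemma}

\begin{proof}
Let $f(w)\in h(L_1L_2)$, and fix a decomposition of $w$. Consider an orbit piece that runs from $\xi$ to $\eta$. Write it as $O'O''O'''$, where $O'$ and $O'''$ consist of $n'$ and $n'''$ blocks. We choose $n',n'''\ge e$ finite with $n'+n'''\equiv\nu(\eta)-\nu(\xi)$. Then $f(O'')=g^\omega$.

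Deleting all the middle parts $O''$ leaves an ordinary word $\bar w$ with $h(\bar w)=f(w)$. Hence $\bar w=\bar w_1\bar w_2$ with $\bar w_i\in L_i$. Put the middle parts back, on either side of the cut if one falls exactly there. This gives $w=w_1w_2$. Each middle part has the whole of $O'$ or the whole of $O'''$ next to it, on the same side of the cut, and this neighbour absorbs its value $g^\omega$. So $f(w_i)=h(\bar w_i)\in h(L_i)$.
\end{proof}

The next lemma is the heart of Theorem~\ref{thm:main}. It says that on any equations in fewer than $m$ variables, the false values $f$ are the true values of another solution. The reason is that the equations of $G_m$ are tied to $m$ different orbits, whereas $k$ variables can be tied to only $k$ of them. An unused orbit lets us change the number of blocks consistently.

\begin{lemma}\label{lem:real}
Let $w_1,\dots,w_n\in\cN$ and $k<m$. Let $E$ be a finite set of equations in $k$ variables that is satisfied by $w_1,\dots,w_k$. Then there are hyperwords $\tilde w_1,\dots,\tilde w_n$ such that $\tilde w_1,\dots,\tilde w_k$ satisfy $E$, each $\tilde w_j$ has the same Parikh vector as $w_j$, and $h(\tilde w_j)=f(w_j)$.
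\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sat} it remains to check the rules of $\Pi$ in $(\cN,f)$. The rules \rl{Prop} are trivially valid, and \rl{Unfold} is valid by Lemma~\ref{lem:unfold}. A rule in \rl{Eq} holds in $\HW$ by transfer, with witnesses that are factors of an element of $\cN$. These witnesses lie in $\cN$.

Consider a rule in \rl{Mix}$_k$, and values $w_1,\dots,w_n$ of its variables that satisfy $\Phi$ in $(\cN,f)$. Apply Lemma~\ref{lem:real} to the equations of $\Phi$. Since $f$, $h$ and the Parikh map are morphisms, a regular or counting constraint holds for the $w_j$ in $(\cN,f)$ exactly if it truly holds for the $\tilde w_j$. So the $\tilde w_j$ satisfy $\Phi$. By transfer they satisfy some $\Psi_i$, and hence so do the $w_j$.
\end{proof}

The witnesses of \rl{Invent} need not lie in $\cN$. For Theorem~\ref{thm:inv} we therefore extend the false values to all hyperwords.

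\begin{lemma}\label{lem:ext}
There is a morphism $F:\HW\to M$ extending $f$ such that, for every $w\in\HW$, some hyperword $\tilde w$ with the same Parikh vector as $w$ satisfies $h(\tilde w)=F(w)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Use the structure $(\HW,F)$, in which $t\in L$ holds if $F(t)\in h(L)$. It satisfies $G_m$ by Lemma~\ref{lem:sat}. The rules \rl{Prop} are trivially valid, and all rules in \rl{Invent} are valid by transfer. The rules \rl{Mix}$_0$ are valid by the argument of the previous proof, with Lemma~\ref{lem:ext} in place of Lemma~\ref{lem:real}.
\end{proof}

\section{Related Work}\label{sec:rel}

\paragraph{Theoretical Foundations.}
The closest earlier result is the lower bound of Hague et al.~\cite{rcp}, which concerns a fixed list of rules from~\cite{popl22} together with Nielsen's transformation. It is proved by following the form of one equation along a branch. That method does not apply once the prover knows all consequences of the equations. Gambhir~\cite{gambhir} recently proved that word equations with length constraints are undecidable, so no effective calculus is complete for such inputs. Our inputs have no length constraints and belong to a decidable class, and our rules need not be effective.

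Several ingredients of the proofs are classical. Codings of rotations are standard in combinatorics on words~\cite{lothaire}. The fact that suitable conjugates of a periodic coding differ in only a few places is well known for Christoffel words~\cite{borel}. Van Gool and Steinberg~\cite{gool} used nonstandard words to study free pro-aperiodic monoids. The weighted count of long factors in the proof of Lemma~\ref{lem:ext} resembles the counting quasimorphisms of Brooks~\cite{brooks}. The morphism $F$ is analogous to the satisfaction classes of Kotlarski, Krajewski and Lachlan~\cite{kkl}, which are compositional but need not obey induction.

\paragraph{String Solvers.}
Splitting with length reasoning and unfolding goes back to DPLL(T) calculi such as~\cite{liang}, and has been extended by powers and generalized Parikh images~\cite{zipt}. Automata-based methods are complete for chain-free constraints~\cite{chain,noodler,rcp}. Our bounds apply to any combination of such techniques whose steps fall into the classes of Section~\ref{sec:sys}.

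Two kinds of technique lie outside these classes. One is a search for cycles in a Nielsen graph that records the regular constraints~\cite{linmaj}, when it is run on more than $k$ variables. The other is the introduction of new transductions, or of counters other than letter counts, that are shared by both reasoners.

\section{Conclusion and Future Work}\label{sec:conc}

No improvement in splitting word equations, and no decision procedure for them, makes regular constraint propagation complete. Handling equations and regular constraints jointly in boundedly many variables does not help either. A complete solver has to go beyond these rules. It can do so by a joint induction over unboundedly many variables, as the known algorithms do, or by constructing auxiliary strings on which an automaton performs the induction. For star-free constraints this difficulty disappears.

The completeness theorems above use an unrestricted equational reasoner, and serve to delimit the lower bounds. It remains open whether a small and practical set of \rl{Invent} rules achieves completeness. It would also be interesting to determine exactly for which regular languages Theorem~\ref{thm:starfree} holds, and whether Theorem~\ref{thm:main} survives an oracle for all quadratic systems with regular constraints.

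\appendix
\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Fix a decomposition of every $w_j$. In this proof, blocks and boundaries are those of the orbit pieces. We assign a potential in $\ZZ/e$ to every boundary, and then replace every block according to the potentials at its ends.

\smallskip\noindent\emph{Points that must be respected.}
The two sides of an equation in $E$ give two decompositions of one hyperword. Call a block of $w_j$ \emph{exceptional} if, in some equation, one of its occurrences is not contained in an infinite overlap. There are finitely many exceptional blocks. Let $\Xi\subseteq\TT$ be the finite set of the points at the ends of exceptional blocks and at the ends of orbit pieces.

\smallskip\noindent\emph{An unused orbit.}
The boundaries at finite distance from the left end of $w_j$ all lie in its first orbit piece, and their points lie in one orbit. Since $k<m$, some $\beta\in\{\beta_1,\dots,\beta_m\}$ has the following property.
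\begin{quote}
$(*)$\quad For $j\le k$, every boundary of $w_j$ whose point is in the orbit of $\beta$ is at infinite distance from the left end of $w_j$.
\end{quote}
The set $\{\beta+l\alpha:l\ge1\}$ is dense. Choose a finite nonempty subset $\Theta$ of it, disjoint from $\Xi$, such that each arc of $\TT\setminus\Theta$ contains at most one point of $\Xi$. Let $\mu:\TT\setminus\Theta\to\ZZ/e$ be constant on each arc and agree with $\nu$ on $\Xi$.

\smallskip\noindent\emph{Potentials.}
A boundary with point $\xi\notin\Theta$ gets the potential $\mu(\xi)$.

Now let $\theta=\beta+l\alpha\in\Theta$. Consider a boundary with point $\theta$ that is preceded by at least $l$ blocks of its own piece, and let $\xi$ be its hyperreal position on the circle. The last $l-1$ of these blocks depend only on $\theta$, because $\kappa$ is continuous at $\beta+\alpha,\dots,\beta+(l-1)\alpha$. The block before them is $\kappa(\xi-l\ha)$. It takes one value if $\xi$ lies to the left of $\beta+l\ha$, and the other value if not. Let $x_\theta$ be the ordinary word formed by these $l$ blocks in the first case. Since occurrences of blocks are equal or disjoint, the boundary is not preceded by $x_\theta$ in the second case.

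We use this test for \emph{every} boundary of $w_j$ with point $\theta$. If the boundary is immediately preceded in $w_j$ by $x_\theta$, its potential is the value of $\mu$ just to the left of $\theta$. Otherwise its potential is the value just to the right.

The potential is an internal function of the boundary. Indeed, let $\hat\mu$ be the internal step function obtained from $\mu$ by moving each jump $\beta+l\alpha$ to $\beta+l\ha$, with the right-hand value taken at the jump. The potential equals $\hat\mu$ at the hyperreal position of the boundary, except possibly for finitely many boundaries at the beginning of each orbit piece.

\smallskip\noindent\emph{The new solution.}
Replace each block $x$ by $x^{[d]}$, where $d\in\{1,\dots,e\}$ is congruent to the potential at its right end minus the potential at its left end. This defines hyperwords $\tilde w_j$ with unchanged Parikh vectors. An orbit piece from $\xi$ to $\eta$ becomes a product of infinitely many words with image $g$. Their number telescopes to $\mu(\eta)-\mu(\xi)=\nu(\eta)-\nu(\xi)$ modulo $e$. Hence $h(\tilde w_j)=f(w_j)$.

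It remains to check an equation of $E$. Replacements preserve lengths, so it suffices to show that both sides are changed in the same way at the same positions. An exceptional block has both its points in $\Xi$. By~\eqref{eq:nu} it has $d=1$ and is not changed.

Every other occurrence of a block lies in an infinite overlap. So it faces an occurrence of the same block, with the same points, on the other side. Facing boundaries with a point outside $\Theta$ have equal potentials. Suppose that their point is $\theta\in\Theta$. By $(*)$, on each side the $|x_\theta|$ letters before the boundary lie inside the same occurrence of a variable as the boundary. These letters agree on the two sides, because the equation holds. So the potentials are again equal, and the two blocks are replaced by the same word.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
In this proof, lengths of sequences are counted in blocks.

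\smallskip\noindent\emph{Rays.}
Call a finite sequence of blocks \emph{admissible} if it equals $\kappa(\xi)\cdots\kappa(\xi+(\ell-1)\alpha)$ for a point $\xi\in\TT$ whose orbit contains no $\beta_i$. Such a $\xi$ is a \emph{start} of the sequence. A sequence indexed by a half-line or by $\ZZ$ is admissible if all its finite factors are.

Every finite sequence of consecutive blocks in an orbit word is admissible, and has starts arbitrarily close to the point of its first boundary. Indeed, at most one of its blocks has its hyperreal position infinitely close to some $\beta_i$, and we can choose the start on the matching side.

By Lemma~\ref{lem:sep} and the compactness of $\TT$, any two starts of an admissible sequence of length $\ell$ are within distance $\varepsilon_\ell$, where $\varepsilon_\ell\to0$. Hence an admissible right-infinite sequence $R$ has a point $\xi(R)$, the limit of the starts of its prefixes. An admissible left-infinite sequence $L$ has a point $\xi(L)$, the limit of $\xi_\ell+\ell\alpha$, where $\xi_\ell$ is a start of its suffix of length $\ell$. We call these sequences \emph{rays}.

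Removing the first block of $R$ adds $\alpha$ to its point, and removing the last block of $L$ subtracts $\alpha$. If $LR$ is admissible, then $\xi(L)=\xi(R)$. The rays at the two ends of an orbit word have the points of its first and last boundaries.

\smallskip\noindent\emph{Approximations.}
Let a finite set of rays be given. For infinitely many $\ell$ there is a function $\gamma$ from the admissible sequences of length $\ell$ to $\ZZ/e$ such that, for all given rays $R$ and $L$,
\begin{equation}\label{eq:gamma}
\gamma(\text{length-$\ell$ prefix of }R)=\nu(\xi(R)),\qquad
\gamma(\text{length-$\ell$ suffix of }L)=\nu(\xi(L))-\ell .
\end{equation}
We only have to make these prefixes and suffixes distinct. For distinct rays of the same direction this holds for all large $\ell$. If the prefix of $R$ equals the suffix of $L$, then $\ell\alpha$ is within $\varepsilon_\ell$ of $\xi(L)-\xi(R)$. By density, there are infinitely many $\ell$ for which this fails for all given pairs.

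Fix such an $\ell\ge e$ and such a $\gamma$. A \emph{window} is an admissible sequence $x_0\cdots x_\ell$, and its \emph{weight} is
\[
\gamma(x_1\cdots x_\ell)-\gamma(x_0\cdots x_{\ell-1})-1\in\ZZ/e .
\]
For a hyperword $w$, define $\tilde w$ as follows. For every occurrence of a window in $w$, replace its first block $x_0$ by $x_0^{[d]}$, where $d-1$ is congruent to the weight. This is a well-defined internal operation, since a block occurrence begins at most one window. It preserves the Parikh vector. Put $F_\gamma(w)=h(\tilde w)$. Clearly $F_\gamma$ agrees with $h$ on letters and on the empty word.

Let $O$ be an orbit word with $n$ blocks, running from $\xi$ to $\eta$, whose two end rays are among the given rays. It has $n-\ell$ windows, and their weights telescope to $(\nu(\eta)-\ell)-\nu(\xi)-(n-\ell)$. Therefore $F_\gamma(O)=g^{\omega+\nu(\eta)-\nu(\xi)}=f(O)$.

\smallskip\noindent\emph{Products.}
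Let $u$ and $v$ be hyperwords. We claim that $F_\gamma(uv)=F_\gamma(u)F_\gamma(v)$, provided that finitely many suitable rays are among the given ones and $\ell$ is large enough.

The windows of $uv$ are those of $u$, those of $v$, and those that cross the junction of $u$ and $v$. The crossing windows, if there are any, lie in a single run of more than $e$ consecutive blocks. All blocks have the image $g$. So it suffices to show that the weights of the crossing windows sum to $0$.

If the junction is neither inside a block of $uv$ nor between two adjacent blocks, no window crosses it. Otherwise, let $S$ be the maximal sequence of consecutive blocks of $uv$ around the junction and at finite distance from it. There are two cases.

Suppose that $S$ is infinite in both directions and admissible. Write $S=LyR$, where $y$ is the block cut by the junction, or is empty if no block is cut. Let $\lambda\in\{0,1\}$ be the length of $y$, so that $\xi(R)=\xi(L)+\lambda\alpha$. Include $L$ and $R$ among the given rays. There are $\ell+\lambda$ crossing windows. By~\eqref{eq:gamma} and~\eqref{eq:nu} their weights telescope to
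\[
\nu(\xi(R))-\bigl(\nu(\xi(L))-\ell\bigr)-(\ell+\lambda)=0 .
\]

In the other case there is a finite $K$ such that every admissible factor of $S$ that crosses the junction begins or ends within $K$ blocks of it. Consider one of the finitely many such beginnings. If the part of $S$ from there on is not a ray, then for large $\ell$ no window begins there. If it is a ray $R$, include $R$, and $R$ without its first block, among the given rays. The window beginning there then has weight $\nu(\xi(R)+\alpha)-\nu(\xi(R))-1=0$. The finitely many possible ends are treated symmetrically. So every crossing window has weight $0$, and the claim follows.

\smallskip\noindent\emph{The limit.}
The space of all maps $F:\HW\to M$ is compact in the product topology. Each of the following conditions defines a closed subset:
\begin{itemize}
\item $F(uv)=F(u)F(v)$, for given $u,v\in\HW$;
\item $F(w)=f(w)$, for a given $w$ that is empty, a letter or an orbit word;
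\item $F(w)=h(w')$ for some $w'$ with the Parikh vector of $w$, for a given $w\in\HW$.
\end{itemize}
Any finite number of these conditions are met by a single map $F_\gamma$. Hence some $F$ meets all of them. It is a morphism that agrees with $f$ on the generators of $\cN$, and so it extends $f$.
\end{proof}

\end{document}
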